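\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Two-parameter Sample Path Large Deviations for Infinite Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bar Q_\lambda(t,y)$ count the customers who enter an infinite server queue by time $t$ and leave it after time $y$, when a renewal arrival stream is sped up by the factor $\lambda$. Blanchet, Chen and Lam established a large deviations principle for $\bar Q_\lambda/\lambda$ in the uniform norm on $[0,T]\times[0,\infty)$. We give a short proof that needs no interpolation, no exponential tightness estimate and no truncation of the service times. It also covers lattice arrivals and arbitrary service time distributions. An example shows that, when the service times have no density, the mixed derivative in the rate function must be read as a measure.
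\end{abstract}

\section{Introduction}

The infinite server queue with a high arrival rate is the basic model of a service system with many servers. Its fluid and Gaussian approximations are well understood; see \cite{GW91} and, for the two-parameter process that also records remaining service times, \cite{PW10}. On the large deviations side, Glynn \cite{Glynn95} treated the queue length at a fixed time under renewal arrivals, and Zajic \cite{Zajic98} treated queue length paths under Poisson arrivals. Blanchet, Chen and Lam \cite{BCL} then obtained a large deviations principle for the whole two-parameter process in the uniform norm, and used it to find most likely paths to overflow and to ruin.

The proof in \cite{BCL}, which is the only one we know of, has many stages. The process is replaced by a continuous triangulated surface. For bounded service times, a projective limit is taken over grids, the resulting supremum is identified with a variational formula, and exponential tightness is derived from a modulus of continuity estimate. Unbounded service times are reached by exponentially good approximations, which call for a second tightness argument and a second identification of the rate function.

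Our contribution is a proof that dispenses with all of these stages. We apply the G\"artner--Ellis theorem to the random measure of arrival times and service times. The test functions are the bounded continuous ones, so the rate function appears at once in the form given in \cite{BCL}. The queue is a distribution function of this random measure. Passing to the distribution function is not a continuous operation, but it is continuous, \emph{from the weak topology to the uniform norm}, at every measure of finite rate, and that is enough. The only estimate on the arrival process is a limit for an exponential moment, which we prove in full.

The ingredients have clear precedents. The route through random measures is sketched heuristically in \cite[Section 2.2.1]{BCL}, where it is set aside because indicator functions are discontinuous. Dean, Ganesh and Crane \cite{DGC} follow such a route for Cox arrivals and obtain a principle for the occupancy measure in the weak topology; they point out the same obstacle and suggest sandwiching the indicators. For Poisson random measures, large deviations principles were proved in \cite{FP98,Leonard00}. Exponential moment limits like our Lemma \ref{LemRenewal} go back to \cite{Glynn95}, and our proof is a variation on Wald's martingale. Working in an algebraic dual, and then showing that functionals of finite rate are measures, follows the proof of Sanov's theorem in \cite[Section 6.2]{DZ}. Lemma \ref{LemPolya} is the classical P\'olya and Glivenko--Cantelli argument; see \cite{Wu94} for large deviations of empirical processes in the uniform norm. Finally, it is known that the contraction principle needs continuity only at points of finite rate (see the remarks after Theorem 4.2.1 in \cite{DZ}). What we add is the observation that these pieces together give the whole theorem, under weaker assumptions.

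Section \ref{SecMain} sets up the model and states the result. The proof occupies Section \ref{SecWeak}, on the random measure in the weak topology, and Section \ref{SecUniform}, on the queue in the uniform topology. Section \ref{SecExamples} contains two examples with service times that have no density.

\section{Assumptions, Notation, and Main Result\label{SecMain}}

We describe the model, state the theorem and compare it with that of \cite{BCL}, and then introduce the random measure on which the proof rests.

\subsection{Assumptions and Notation\label{SubAssumptions}}

\noindent\textbf{The arrival process.} Let $U,U_1,U_2,\dots$ be i.i.d.\ with values in $(0,\infty)$. Put $A_0=0$ and $A_n=U_1+\dots+U_n$. In the system indexed by $\lambda>0$, customer $n$ arrives at time $A_n/\lambda$, and $N_\lambda(t)=\max\{n:A_n\le\lambda t\}$. For $a\in\mathbb R$ define
\[
\psi_N(a)=\inf\{h\in\mathbb R:Ee^{a-hU}\le1\}.
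\]
This is the function $-\kappa^{-1}(-a)$ of \cite{GW94,BCL}, where $\kappa(a)=\log Ee^{aU}$, with a generalized inverse when $\kappa$ is not onto. It is finite and nondecreasing, and $\psi_N(0)=0$. By monotone convergence and by the definition, respectively,
\begin{equation}
Ee^{a-\psi_N(a)U}\le1,\qquad\text{and}\qquad Ee^{a-hU}>1\ \text{ for }h<\psi_N(a).\label{EqPsi}
\end{equation}
As in \cite{BCL}, we assume that $\psi_N$ is continuously differentiable on $\mathbb R$. That paper also takes $U$ to be non-lattice with an exponential moment; we do not need these conditions.
\medskip

\noindent\textbf{The service times.} The service times $V_1,V_2,\dots$ are i.i.d., independent of the arrivals, with an arbitrary distribution $F$ on $[0,\infty)$. In \cite{BCL}, $F$ is continuous.
\medskip

\noindent\textbf{The two-parameter process.} Fix $T>0$ and let $\D=[0,T]\times[0,\infty)$. The system starts empty, and
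\[
\bar Q_\lambda(t,y)=\sum_{n=1}^{N_\lambda(t)}\one\{A_n/\lambda+V_n>y\},\qquad(t,y)\in\D.
\]

\noindent\textbf{The topological space.} Let $L_{+,\infty}(\D)$ consist of the bounded functions $\bar q$ on $\D$ such that $\bar q(0,\cdot)=0$ and each $\bar q(t,\cdot)$ is nonincreasing with limit $0$ at infinity. It carries the supremum norm $\|\cdot\|$. This space is not separable, so we state our bounds with inner and outer probabilities, $P_*$ and $P^*$. Both equal $P$ on measurable events.

\subsection{Statement of the Main Result}

Write $C_b(\D)$ for the bounded continuous functions on $\D$, and $\langle\theta,x\rangle$ for the value at $\theta\in C_b(\D)$ of a linear functional $x$. A finite signed Borel measure on $\D$ is identified with the functional given by integration. Set
\begin{align*}
\Lambda(\theta)&=\int_0^T\psi_N\Big(\log\int e^{\theta(t,v)}\,dF(v)\Big)\,dt,\\
J(x)&=\sup_{\theta\in C_b(\D)}\{\langle\theta,x\rangle-\Lambda(\theta)\}.
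\end{align*}
For a finite signed measure $\mu$ on $\D$, define the function $\Phi(\mu)$ on $\D$ by
\[
\Phi(\mu)(t,y)=\mu(R(t,y)),\qquad R(t,y)=\{(s,v)\in\D:0<s\le t,\ s+v>y\}.
\]
The sets $R(t,y)$ are closed under intersection, and they generate the Borel subsets of $R(T,0)=(0,T]\times[0,\infty)$. So for each $\bar q\in L_{+,\infty}(\D)$ there is at most one finite signed measure $\mu_{\bar q}$ that vanishes on $\{s=0\}$ and satisfies $\Phi(\mu_{\bar q})=\bar q$. It is the mixed derivative $-\partial^2\bar q/\partial t\,\partial y$, taken as a measure and written in the coordinates $(s,v)=(t,y-t)$. The rate function is
\[
I(\bar q)=J(\mu_{\bar q})\ \text{ if $\mu_{\bar q}$ exists},\qquad I(\bar q)=\infty\ \text{ otherwise}.
\]

In \cite{BCL}, $AC_+(\D)$ denotes the class of absolutely continuous $\bar q\in L_{+,\infty}(\D)$ whose mixed derivative is integrable and vanishes almost everywhere on $\{y\le t\}$. Here absolute continuity means that increments over rectangles are integrals of the mixed derivative. Since $\bar q$ vanishes at $t=0$ and at $y=\infty$, we have $\bar q\in AC_+(\D)$ exactly when $\mu_{\bar q}$ exists and has a Lebesgue density. In that case $I(\bar q)$ equals
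\begin{equation}
\sup_{\theta\in C_b(\D)}\int_0^T\bigg[\int_t^\infty\theta(t,y-t)\Big(-\frac{\partial^2\bar q}{\partial t\,\partial y}(t,y)\Big)dy-\psi_N\Big(\log\int e^{\theta(t,v)}dF(v)\Big)\bigg]dt,\label{EqR}
\end{equation}
which is the formula of \cite{BCL}.

\begin{thm}\label{ThmMain}
Under the assumptions of Section \ref{SubAssumptions}, $\bar Q_\lambda/\lambda$ satisfies a large deviations principle on $(L_{+,\infty}(\D),\|\cdot\|)$ with good rate function $I$. That is, the level sets of $I$ are compact, and for all open $O$ and closed $C$,
\begin{align*}
\liminf_{\lambda\to\infty}\frac1\lambda\log P_*(\bar Q_\lambda/\lambda\in O)&\ge-\inf_OI,\\
\limsup_{\lambda\to\infty}\frac1\lambda\log P^*(\bar Q_\lambda/\lambda\in C)&\le-\inf_CI.
\end{align*}
If $F$ has a density, then $I$ is given by \eqref{EqR} on $AC_+(\D)$ and is infinite elsewhere.
\end{thm}

When $F$ has a density, this is Theorem 1 of \cite{BCL} with the same rate function. That theorem is stated for all continuous $F$, with the rate set to infinity outside $AC_+(\D)$. For continuous $F$ without a density, the statement cannot hold literally, as Example 1 shows. The mixed derivative then has to be read as a measure, and Theorem \ref{ThmMain} proves the statement in that reading.

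\subsection{An Auxiliary Random Measure}

Let $\MM$ be the space of finite nonnegative Borel measures on $\D$ with the weak topology, that is, the topology generated by the maps $\mu\mapsto\langle\theta,\mu\rangle$ for $\theta\in C_b(\D)$. It is separable and metrizable, so these maps also generate its Borel $\sigma$-field. Hence
\[
\M_\lambda=\frac1\lambda\sum_{n=1}^{N_\lambda(T)}\delta_{(A_n/\lambda,\,V_n)}
\]
is a Borel random element of $\MM$. The map $\Phi$ sends $\MM$ into $L_{+,\infty}(\D)$, and
\begin{equation}
\bar Q_\lambda/\lambda=\Phi(\M_\lambda).\label{EqRep}
\end{equation}
We shall prove a large deviations principle for $\M_\lambda$ and carry it through \eqref{EqRep}. The two steps are linked by absolute continuity with respect to the measure
\[
\rho(ds,dv)=ds\,dF(v)\quad\text{on }\D.
\]

\section{The Weak Topology\label{SecWeak}}

We use two general textbook theorems. The first is the G\"artner--Ellis theorem combined with the Dawson--G\"artner theorem. It requires no tightness.
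\medskip

\noindent\textbf{G\"artner--Ellis theorem in an algebraic dual} \cite[Corollary 4.6.11(a)]{DZ}. \emph{Let $\mathcal W$ be a real vector space, and let $\mathcal W'$ be the space of all linear functionals on $\mathcal W$, with the topology of pointwise convergence. Let $X_\lambda$ be Borel random elements of $\mathcal W'$. Suppose that $L(\theta)=\lim_{\lambda\to\infty}\lambda^{-1}\log Ee^{\lambda\langle\theta,X_\lambda\rangle}$ exists and is finite for all $\theta\in\mathcal W$, and that $L$ is differentiable on each finite-dimensional subspace. Then $X_\lambda$ satisfies a large deviations principle on $\mathcal W'$ with good rate function $x\mapsto\sup_\theta\{\langle\theta,x\rangle-L(\theta)\}$.}
\medskip

\noindent\textbf{Daniell--Stone theorem} \cite[Theorem 4.5.2]{Dudley}. \emph{Let $x$ be a positive linear functional on $C_b(\D)$ such that $\langle\theta_k,x\rangle\to0$ whenever $\theta_k\downarrow0$ pointwise. Then $x\in\MM$.}
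\medskip

We also need two lemmas, whose proofs are in Section \ref{SubProofsWeak}.

\begin{lemma}\label{LemRenewal}
For every continuous $g:[0,T]\to\mathbb R$,
\[
\lim_{\lambda\to\infty}\frac1\lambda\log E\exp\bigg(\sum_{n=1}^{N_\lambda(T)}g(A_n/\lambda)\bigg)=\int_0^T\psi_N(g(t))\,dt.
\]
\end{lemma}

\begin{lemma}\label{LemAC}
If $x$ is a linear functional on $C_b(\D)$ with $J(x)<\infty$, then $x\in\MM$ and $x\ll\rho$.
\end{lemma}

\begin{thm}\label{ThmWeak}
$\M_\lambda$ satisfies a large deviations principle on $\MM$ with good rate function $J$.
\end{thm}

\begin{proof}
For $\theta\in\mathcal W:=C_b(\D)$, the function $g(t)=\log\int e^{\theta(t,v)}dF(v)$ is continuous by bounded convergence. Conditioning on the arrivals and applying Lemma \ref{LemRenewal} gives
\[
\frac1\lambda\log Ee^{\lambda\langle\theta,\M_\lambda\rangle}=\frac1\lambda\log E\exp\bigg(\sum_{n=1}^{N_\lambda(T)}g(A_n/\lambda)\bigg)\longrightarrow\Lambda(\theta).
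\]
For $\theta_1,\dots,\theta_d\in\mathcal W$, we may differentiate $\Lambda(a_1\theta_1+\dots+a_d\theta_d)$ in $(a_1,\dots,a_d)$ under the integrals, because the $\theta_i$ are bounded and $\psi_N$ is continuously differentiable. So $\M_\lambda$ satisfies a large deviations principle on $\mathcal W'$ with good rate function $J$. Now $\MM$ is a topological subspace of $\mathcal W'$. It contains $\M_\lambda$ and, by Lemma \ref{LemAC}, every level set of $J$. Intersecting a set with $\MM$ therefore changes neither its probability nor the infimum of $J$ over it, and the principle holds on $\MM$.
\end{proof}

\subsection{Proofs of Technical Results\label{SubProofsWeak}}

\begin{proof}[Proof of Lemma \ref{LemRenewal}]
Put $s_n=A_n/\lambda$ and $\mathcal F_n=\sigma(U_1,\dots,U_n)$, and let $\tau=N_\lambda(T)+1$ be the first $n$ with $s_n>T$. The sum in the lemma differs from $S=\sum_{n=1}^{\tau}g(s_{n-1})$ by the constant $g(0)$, so it suffices to estimate $Ee^S$. Fix $\varepsilon>0$. In each half of the proof, $\omega$ is the modulus of continuity of the function $h$ chosen there.
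\smallskip

\emph{Upper bound.} Let $h(t)=\psi_N(g(t)+\varepsilon)$ and $b=\max(0,-\min h)$. By \eqref{EqPsi}, $Ee^{g(t)-h(t)U}\le e^{-\varepsilon}$ for all $t$. In particular $Ee^{bU}<\infty$. For $n\le\tau$ put
\[
\xi_n=\exp\Big(g(s_{n-1})-\lambda\int_{s_{n-1}}^{s_n\wedge T}h\Big)\le e^{\|g\|+bU_n},
\]
and put $\xi_n=0$ for $n>\tau$. If $n<\tau$, the term $\lambda\int_{s_{n-1}}^{s_n}h$ is within $\delta_n=U_n\,\omega(U_n/\lambda)$ of $h(s_{n-1})U_n$, so
\[
\xi_n=\xi_ne^{-\delta_n}+\xi_n(1-e^{-\delta_n})\le e^{g(s_{n-1})-h(s_{n-1})U_n}+e^{\|g\|+bU_n}(1-e^{-\delta_n}).
\]
Hence
\[
E[\xi_n\one\{n<\tau\}\mid\mathcal F_{n-1}]\le r_\lambda:=e^{-\varepsilon}+E\big[e^{\|g\|+bU}(1-e^{-U\omega(U/\lambda)})\big],
\]
and $r_\lambda\to e^{-\varepsilon}<1$ by dominated convergence. Summing over the values of $\tau$,
\[
E\exp\Big(S-\lambda\int_0^Th\Big)=\sum_{k\ge1}E[\xi_1\cdots\xi_k;\ \tau=k]\le Ee^{\|g\|+bU}\sum_{k\ge1}r_\lambda^{k-1},
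\]
which stays bounded as $\lambda\to\infty$. Thus $\limsup\lambda^{-1}\log Ee^S\le\int_0^T\psi_N(g(t)+\varepsilon)\,dt$.
\smallskip

\emph{Lower bound.} Now let $h(t)=\psi_N(g(t))-\varepsilon$. The sets
\[
\big\{t\in[0,T]:E[e^{g(t)-h(t)U};\ 1/K\le U\le K]>1\big\},\qquad K=1,2,\dots,
\]
are open and increasing, and they cover $[0,T]$ by \eqref{EqPsi} and monotone convergence. By compactness, one of them is all of $[0,T]$. For that $K$,
\[
Z_k=\prod_{n=1}^{k\wedge\tau}e^{g(s_{n-1})-h(s_{n-1})U_n}\,\one\{1/K\le U_n\le K\}
\]
is a submartingale with $Z_0=1$. Take $k>K\lambda T$. On $\{Z_k\neq0\}$ we have $\tau\le k$, since $k$ steps of length at least $1/K$ add up to more than $\lambda T$. On this event we also have $U_1,\dots,U_\tau\le K$. So $\sum_{n\le\tau}h(s_{n-1})U_n$ is $\lambda$ times a Riemann sum for $\int_0^Th$ of mesh at most $K/\lambda$, plus an overshoot term of size at most $K\|h\|$. Consequently
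\[
1\le EZ_k\le Ee^S\cdot\exp\Big(-\lambda\int_0^Th+\lambda T\omega(K/\lambda)+K\|h\|\Big).
\]
Thus $\liminf\lambda^{-1}\log Ee^S\ge\int_0^T\psi_N(g(t))\,dt-\varepsilon T$. Let $\varepsilon\downarrow0$ in both bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemAC}]
By the definition of $J$, for all $c>0$ and $\theta\in C_b(\D)$,
\begin{equation}
\langle\theta,x\rangle\le\frac{J(x)+\Lambda(c\theta)}{c}.\label{EqYoung}
\end{equation}
If $\theta\le0$, then $\Lambda(c\theta)\le0$, and $c\to\infty$ gives $\langle\theta,x\rangle\le0$. So $x$ is positive. Next, suppose that nonnegative $\theta_k\in C_b(\D)$ decrease to a function that vanishes $\rho$-almost everywhere. Then $\Lambda(c\theta_k)\to0$ by bounded convergence. Letting $k\to\infty$ and then $c\to\infty$ in \eqref{EqYoung} gives $\langle\theta_k,x\rangle\to0$.

The case $\theta_k\downarrow0$ shows that $x\in\MM$, by the Daniell--Stone theorem. The case $\theta_k=(1-k\operatorname{dist}(\cdot,B))^+$ shows that $x(B)=0$ for every closed set $B$ with $\rho(B)=0$. Finite Borel measures on $\D$ are inner regular, so $x\ll\rho$.
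\end{proof}

\section{The Uniform Topology\label{SecUniform}}

One more lemma, proved in Section \ref{SubProofsUniform}, takes us from the random measure to the queue.

\begin{lemma}\label{LemPolya}
The map $\Phi:\MM\to(L_{+,\infty}(\D),\|\cdot\|)$ is continuous at every $\mu\ll\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose that $J(\mu)<\infty$. By Lemma \ref{LemAC}, $\mu\in\MM$ and $\mu\ll\rho$. So $\Phi$ is continuous at $\mu$. Moreover $\mu$ vanishes on $\{s=0\}$, so $I(\Phi(\mu))=J(\mu)$. Conversely, every $\bar q$ with $I(\bar q)<\infty$ is the image of such a measure, namely $\mu_{\bar q}$. Hence each level set $\{I\le a\}=\Phi(\{J\le a\})$ is a continuous image of a compact set, and is compact.

Let $O$ be open, and let $\bar q\in O$ have $I(\bar q)<\infty$. By continuity, $\mu_{\bar q}$ has an open neighborhood $G$ with $\Phi(G)\subset O$. By \eqref{EqRep} and Theorem \ref{ThmWeak},
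\[
\liminf_{\lambda\to\infty}\frac1\lambda\log P_*(\bar Q_\lambda/\lambda\in O)\ge\liminf_{\lambda\to\infty}\frac1\lambda\log P(\M_\lambda\in G)\ge-J(\mu_{\bar q})=-I(\bar q).
\]

Let $C$ be closed, and let $H$ be the closure of $\Phi^{-1}(C)$ in $\MM$. If $\mu\in H$ and $J(\mu)<\infty$, then $\Phi(\mu)\in C$ by continuity, so $J(\mu)\ge\inf_CI$. Therefore
\[
\limsup_{\lambda\to\infty}\frac1\lambda\log P^*(\bar Q_\lambda/\lambda\in C)\le\limsup_{\lambda\to\infty}\frac1\lambda\log P(\M_\lambda\in H)\le-\inf_HJ\le-\inf_CI.
\]

Finally, if $F$ has a density and $I(\bar q)<\infty$, then $\mu_{\bar q}\ll\rho$ has a Lebesgue density, so $\bar q\in AC_+(\D)$.
\end{proof}

\subsection{Proof of the Technical Result\label{SubProofsUniform}}

\begin{proof}[Proof of Lemma \ref{LemPolya}]
For fixed $v$, each of the lines $\{s=t\}$ and $\{s+v=y\}$ contains at most one point $(s,v)$. By Fubini's theorem these lines are $\rho$-null, whatever $F$ is, and hence $\mu$-null. The boundary of $R(t,y)$ in $\D$ lies in three such lines. So if $\mu_k\to\mu$ weakly, the portmanteau theorem gives $\mu_k(R(t,y))\to\mu(R(t,y))$ for each $(t,y)$.

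It also follows that $s$ and $s+v$ have no atoms under the finite measure $\mu$. Given $\varepsilon>0$, we can thus choose $0=t_0<\dots<t_m=T$ and $0=y_0<\dots<y_l=\infty$ so that every strip $\{t_{i-1}<s\le t_i\}$ and $\{y_{j-1}<s+v\le y_j\}$ has $\mu$-mass at most $\varepsilon$. Put $R(t,\infty)=\emptyset$. If $t_{i-1}\le t\le t_i$ and $y_{j-1}\le y<y_j$, then
\[
R(t_{i-1},y_j)\subset R(t,y)\subset R(t_i,y_{j-1}),
\]
and the difference of the two outer sets is covered by two strips. Hence
\[
\|\Phi(\mu_k)-\Phi(\mu)\|\le2\varepsilon+\max_{i,j}|\mu_k(R(t_i,y_j))-\mu(R(t_i,y_j))|.
\]
The maximum tends to zero as $k\to\infty$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Examples\label{SecExamples}}

The first example explains why the mixed derivative is taken as a measure. The second concerns service times that are excluded in \cite{BCL}.
\medskip

\noindent\textbf{Example 1.} (\emph{The fluid limit under singular service times}) Suppose that $U$ has an exponential moment, and let $c=1/EU=\psi_N'(0)>0$. Jensen's inequality and \eqref{EqPsi} give $\psi_N(a)\ge ca$. A second use of Jensen's inequality gives $\Lambda(\theta)\ge\langle\theta,c\rho\rangle$, so $J(c\rho)=0$. Thus $I$ vanishes at the fluid limit
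\[
\bar q_0(t,y)=\Phi(c\rho)(t,y)=c\int_0^tP(V_1>y-s)\,ds.
\]
By Theorem \ref{ThmMain}, $\bar Q_\lambda/\lambda$ lies in any given ball around $\bar q_0$ with probability $e^{o(\lambda)}$. Every lower semicontinuous rate function for which the upper bound holds must therefore vanish at $\bar q_0$.

If $F$ has no density, then $\mu_{\bar q_0}=c\rho$ has none either, and $\bar q_0\notin AC_+(\D)$. So the rate function cannot be infinite outside $AC_+(\D)$. Nor does it help to weaken the notion of absolute continuity and use pointwise derivatives in \eqref{EqR}. If $F$ is the Cantor distribution, the pointwise mixed derivative of $\bar q_0$ is zero almost everywhere, and $\theta=-1$ shows that \eqref{EqR} is at least $-T\psi_N(-1)>0$.
\medskip

\noindent\textbf{Example 2.} (\emph{Deterministic service times}) Let $V_n=d$ for all $n$. Then $\rho$ is length measure on the segment $[0,T]\times\{d\}$. By Lemma \ref{LemAC}, every surface of finite rate has the form
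\[
\bar q(t,y)=\alpha(t)-\alpha\big(t\wedge(y-d)^+\big),
\]
where $\alpha$ is nondecreasing and absolutely continuous with $\alpha(0)=0$. For such a surface,
\[
I(\bar q)=\sup_{g\in C[0,T]}\int_0^T\big[g(t)\alpha'(t)-\psi_N(g(t))\big]\,dt.
\]
Since $\bar Q_\lambda(t,0)=N_\lambda(t)$ and $\bar q(t,0)=\alpha(t)$, Theorem \ref{ThmMain} contains a sample path large deviations principle for the renewal counting process itself (compare \cite{PuW97}).

\end{document}
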